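\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb, amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BL}{{\mathbb{L}}}
\newcommand{\BN}{{\mathbb{N}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CD}{{\mathcal D}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rem}{\operatorname{rem}}

\title[Quantum cobordism, Toda lattices and Kummer varieties]{Quantum cobordism of flag varieties, Toda lattices, and generalized Kummer varieties}
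\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Integration over Laumon's spaces of quasimaps attaches a quantum ring to every flag variety of type $A$ and every complex genus. We give a presentation of this ring, valid integrally in complex cobordism. For complete flags the relations are the Hamiltonians of an integrable deformation of the Toda lattice. We show that the potential per particle of the infinite lattice is the generating series of the genera of the generalized Kummer varieties.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Genera and quasimaps}
Let $B=\BZ[\beta_1,\beta_2,\dots]$, and put
\[
\phi(z)=1+\beta_1z+\beta_2z^2+\cdots,\qquad \rho(z)=z/\phi(z).
\]
We also write $\phi$ for the associated multiplicative class and $\phi(X)=\int_X\phi(T_X)$ for the associated genus. It records all Chern numbers of $X$, and it embeds the complex cobordism ring $\BL$ in $B$. The series $\rho$ is the exponential of the universal formal group law. Throughout, $(R,u)$ is one of the two pairs
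\[
(B,\ u(z)=z),\qquad (\BL,\ u(z)=\rho(z)).
\]

Fix $0=r_0<r_1<\dots<r_\ell<r_{\ell+1}=N$, and let $\Fl$ be the variety of flags of subspaces of dimensions $r_1,\dots,r_\ell$ in $\BC^N$. For $d\in\BN^\ell$, Laumon's space $Q_d$, also called the hyperquot scheme, parametrizes flags of subsheaves
\[
\CW_1\subset\dots\subset\CW_\ell\subset\CW_{\ell+1}=\CO_{\BP^1}^N,\qquad \operatorname{rk}\CW_i=r_i,\quad \deg\CW_i=-d_i .
\]
It is smooth and projective \cite{L,CF}, and the diagonal torus of $\mathrm{GL}(N)$ acts on it. Let $\sigma_{i1},\dots,\sigma_{ir_i}$ be the equivariant Chern roots of the fiber of $\CW_i^\vee$ at $0\in\BP^1$. In particular $\lambda_a=\sigma_{\ell+1,a}$ are the equivariant parameters.

Put $\Lambda=R[[u(\lambda_1),\dots,u(\lambda_N),x_1,\dots,x_\ell]]$. Let $S$ be the ring of power series over $\Lambda$ in the $u(\sigma_{ia})$, $i\le\ell$, which are symmetric in $a$ for each $i$. It carries the $\Lambda$-linear form
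\[
\tr(F)=\sum_d x^d\int_{Q_d}\phi(T_{Q_d})\,F\ \in\Lambda .
\]
The \emph{quantum ring} of $\Fl$ is
\[
QR(\Fl)=S\big/\{F\mid \tr(FG)=0\text{ for all }G\in S\}.
\]
For $R=\BL$ the integrals are push-forwards in complex cobordism, and we call $QR(\Fl)$ the \emph{quantum cobordism ring}.

\subsection{The Givental--Kim theorem}
When $\phi$ is specialized to $1$, one obtains small quantum cohomology \cite{CF}. Givental and Kim \cite{GK} found that for complete flags its relations are the conserved quantities of the Toda lattice. The quantum Toda lattice governs the corresponding differential equations \cite{K}.

This picture has been extended one genus at a time. The Todd genus gives the difference Toda lattice, by Givental--Lee \cite{GL} and Braverman--Finkelberg \cite{BF}. The Chern polynomial gives the Calogero--Sutherland system, by Negu\c{t} \cite{Ne}. The $\chi_y$-genus gives the Macdonald operators, by Braverman--Finkelberg--Shiraishi \cite{BFS}, and the corresponding rings are described by Bethe equations \cite{KPSZ}. A link between the elliptic genus and double elliptic systems was proposed in \cite{AKMM}.

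Less is known for a general genus. Coates and Givental \cite{CG} defined quantum cobordism with rational coefficients by means of stable maps. Xiong, Zainoulline and Zhong \cite{XZZ} proposed an algebraic model of the quantum ring of $\BP^1$ for any formal group law. These works leave the following question, for which we know no published answer.

\begin{prob}\label{problem}
Find a presentation of the quantum cobordism ring of a flag variety. Is there an integrable system which plays the role of the Toda lattice for an arbitrary genus?
\end{prob}

\subsection{The Toda lattice of a genus}
We solve Problem \ref{problem} for the rings defined in Section 1.1. Put
\[
\Theta_i(z)=\prod_{a\le r_i}\rho(z-\sigma_{ia}),\qquad \overline\Theta_i(z)=\prod_{a\le r_i}\rho(\sigma_{ia}-z),\qquad 0\le i\le \ell+1.
\]
These lie in $S[[u(z)]]$, and $\Theta_i/\overline\Theta_i$ is a unit of that ring.

\begin{thm}[Theorem \ref{pres}]
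The ring $QR(\Fl)$ is a free $\Lambda$-module of rank $\dim H^*(\Fl,\BQ)$. It is the quotient of $S$ by the conditions
\[
\Theta_i\ \text{ divides }\ \Theta_{i+1}+x_i\,\overline\Theta_{i-1}\,\Theta_i/\overline\Theta_i,\qquad 1\le i\le\ell .
\]
\end{thm}

For complete flags the answer can be written as a recurrence. Define monic polynomials $P_i(z)$ of degree $i$ over $B[[p,x]]$ by $P_0=1$, $P_1=z-p_1$ and
\begin{equation}\label{rec}
P_{i+1}=(z-p_{i+1})P_i+x_i\,\rem_{P_i}\left(P_{i-1}\,\frac{\Phi_{i+1}\,\overline\Phi_i}{\Phi_i\,\overline\Phi_{i-1}}\right).
\end{equation}
Here $\rem_{P_i}$ is the remainder modulo $P_i$, and $\Phi_i=\prod\phi(z-\sigma)$ and $\overline\Phi_i=\prod\phi(\sigma-z)$ are products over the roots $\sigma$ of $P_i$. On the right side $P_{i+1}$ occurs only in the term multiplied by $x_i$, so (\ref{rec}) has a unique solution. For $\phi=1$ it is the three-term recurrence of \cite{GK}.

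\begin{thm}[Theorem \ref{toda}]
The coefficients of $P_N$ are the classical limits of $N$ commuting operators, whose joint eigenfunction is the series $J$ of (\ref{J}). In particular they commute for the Poisson bracket $\{p_i,x_j\}=(\delta_{ij}-\delta_{i,j+1})x_j$.
\end{thm}

The interaction in this system is local. By Proposition \ref{local}, the coefficient of $z^{N-2}$ in $P_N$ is $e_2(p)+v$, where the \emph{potential} $v$ has the form
\[
v=\sum_{\mathbf d=(d_1,\dots,d_l)}\ \sum_{j=0}^{N-1-l}x_{j+1}^{d_1}\cdots x_{j+l}^{d_l}\;v_{\mathbf d}(p_{j+1},\dots,p_{j+l+1}).
\]
The first sum is over compositions, \emph{i.e.} nonempty sequences of positive integers, and $v_{\mathbf d}$ does not depend on $N$. So an infinite, equally spaced lattice with zero momenta has a well-defined potential per particle. Our last theorem computes it. Let $K_{n-1}$ be the generalized Kummer variety of dimension $2n-2$, the fiber over $0$ of the sum map $A^{[n]}\to A$ for an abelian surface $A$.

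\begin{thm}[Theorem \ref{main}]
For every $n\ge1$,
\[
\phi(K_{n-1})=n^3\sum_{d_1+\dots+d_l=n}v_{\mathbf d}(0,\dots,0).
\]
\end{thm}

The proofs rest on (1) a factorization of integrals over $Q_d$ (Proposition \ref{double}), (2) a formal classical limit for hypergeometric series (Lemma \ref{limit}), and (3) a comparison of the infinite lattice with the Hilbert schemes of $\BC^2$ (Proposition \ref{bulk}). The first is Givental's method \cite{G,GL}. The second is an algebraic form of the saddle point argument of \cite{NS,P,KPSZ}. The passage from $\BC^2$ to $K_{n-1}$ follows Nieper-Wi{\ss}kirchen \cite{NW}.

We do not treat other Lie types, and we do not compare $QR(\Fl)$ with rings defined by stable maps. The last theorem also leaves open whether all Chern numbers of $K_{n-1}$ are positive \cite{NW,OSV}; see Remark \ref{examples}.

Section 2 contains the localization formula and its classical limit. In Section 3 we prove the presentation and construct the Hamiltonians. Section 4 treats the infinite lattice and the generalized Kummer varieties.

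\section{Integrals over Laumon spaces}
\subsection{Conventions}
We give $z,\lambda_a,\sigma_{ia},p_i$ and a further parameter $\hbar$ degree $1$. We give $x_i$ degree $r_{i+1}-r_{i-1}$ and $\beta_k$ degree $-k$. Power series rings over $R$ are graded: their elements are finite sums of homogeneous series. In such an element, the coefficient of each monomial in the $\beta_k$ is a polynomial in the other variables. All substitutions and expansions are made coefficientwise in the $\beta_k$.

For both choices of $(R,u)$, the series $u(z\pm z')$ and $\rho(z\pm z')$ belong to $R[[u(z),u(z')]]$, and $\rho(z-z')$ is a unit times $u(z)-u(z')$. We use the following standard fact.

\begin{lem}\label{integral}
Let a torus with equivariant parameters $t_j$ act on a smooth projective variety $X$. Let $F$ be a power series over $R$ in the $u(t_j)$ and in the $u(\sigma)$, where $\sigma$ runs over the Chern roots of finitely many equivariant vector bundles. Suppose $F$ is symmetric in the roots of each bundle. Then $\int_X\phi(T_X)F\in R[[u(t_j)]]$.
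\end{lem}

\begin{proof}
For $R=B$ this is a push-forward in integral equivariant cohomology. For $R=\BL$ we use the multiplicative transformation from $MU^*(-)$ to $H^*(-,B)$ which sends the Euler class of a line bundle to $\rho(c_1)$. The class $F$ is the image of a series in Conner--Floyd classes on the Borel construction. By the Riemann--Roch formula for this transformation, the integral is the image of the push-forward of that series in cobordism. See \cite{Q,BPR}.
\end{proof}

\subsection{Localization}
Define $(z)_k$ for $k\in\BZ$ by $(z)_0=1$ and
\begin{equation}\label{poch}
(z)_{k}=(z)_{k-1}\,\rho(z+k\hbar).
\end{equation}
A \emph{pattern} is an array of integers $D=(d_{ia})$, for $1\le i\le\ell+1$ and $1\le a\le r_i$, with $d_{ia}\ge d_{i+1,a}$ and $d_{\ell+1,a}=0$. Put $d_i=\sum_ad_{ia}$ and $x^D=\prod_ix_i^{d_i}$, and define
\begin{equation}\label{J}
J=\sum_Dc_Dx^D,\qquad
c_D=\prod_{i=1}^{\ell}\frac{\prod_{a\le r_i}\prod_{b\le r_i}(\lambda_a-\lambda_b)_{d_{ia}-d_{ib}}}{\prod_{a\le r_i}\prod_{b\le r_{i+1}}(\lambda_a-\lambda_b)_{d_{ia}-d_{i+1,b}}}.
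\end{equation}
Put also
\[
e=\prod_{i=1}^\ell\ \prod_{a\le r_i<b\le r_{i+1}}\rho(\lambda_a-\lambda_b).
\]
For $w\in\mathfrak S_N$, a superscript $w$ means that each $\lambda_a$ is replaced by $\lambda_{w(a)}$. We write $J_-$ for $J$ with $\hbar$ replaced by $-\hbar$.

Let an additional $\BC^*$ act on $\BP^1$, with weight $\hbar$ on the tangent line at $0$. It acts on $Q_d$ as well.

\begin{prop}\label{double}
For $F\in S[[u(\hbar)]]$ we have
\[
\sum_dx^d\int_{Q_d}\phi(T_{Q_d})F=\sum_w\frac{J_-^w}{e^w}\sum_DF\big|_{\sigma_{ia}=\lambda_{w(a)}+\hbar d_{ia}}\;c_D^w\,x^D,
\]
where $w$ runs over representatives of $\mathfrak S_N/\prod_i\mathfrak S_{r_{i+1}-r_i}$.
\end{prop}

\begin{proof}
Let $\mathbf e_a$ be the basis vector of $\BC^N$ of weight $-\lambda_a$. The fixed points of $\bigsqcup_dQ_d$ are indexed by a representative $w$ and two patterns $D,D'$. They are the flags
\[
\CW_i=\bigoplus_{a\le r_i}\CO(-d_{ia}\cdot0-d'_{ia}\cdot\infty)\,\mathbf e_{w(a)}.
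\]
At such a point $\sigma_{ia}$ restricts to $\lambda_{w(a)}+\hbar d_{ia}$. The tangent space has class
\[
\sum_{i=1}^\ell\big(\chi(\CW_i,\CW_{i+1})-\chi(\CW_i,\CW_i)\big);
\]
see \cite{CF,BF}. Let $[k]_\hbar$ be the virtual character with $[0]_\hbar=0$ and $[k]_\hbar-[k-1]_\hbar=\exp(k\hbar)$. For all integers $k,k'$,
\[
\chi\big(\CO(k\cdot0+k'\cdot\infty)\big)=[k]_\hbar+1+[k']_{-\hbar}.
\]
Each tangent weight $t$ contributes $\phi(t)/t=1/\rho(t)$ to the localization formula. The three summands above therefore contribute $c_D^w$, $1/e^w$, and $c^w_{D'}$ with $\hbar$ replaced by $-\hbar$. Summing over $D'$ gives the result.
\end{proof}

\subsection{The classical limit}
\begin{lem}\label{limit}
Let $K$ be a $\BQ$-algebra and $I$ a finite set. Let
\[
Z=\sum_{m\in\BN^I}c_mX^m\in K((\hbar))[[X]],\qquad c_0=1.
\]
Suppose there are series $G_\alpha\in K[[s,\hbar]]$, $s=(s_\alpha)_{\alpha\in I}$, such that
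\[
\hbar(m_\alpha+1)\,c_{m+1_\alpha}=G_\alpha(\hbar m,\hbar)\,c_m
\]
for all $m$ and $\alpha$. Let $s(X)$ be the unique solution in $K[[X]]^I$ of $s_\alpha=X_\alpha G_\alpha(s,0)$. Then $\hbar\log Z\in K[[\hbar,X]]$. Moreover, for every $F\in K[[s,\hbar]]$, the series
\[
Z^{-1}\sum_mF(\hbar m,\hbar)\,c_mX^m
\]
lies in $K[[\hbar,X]]$, and its value at $\hbar=0$ is $F(s(X),0)$.
\end{lem}

\begin{proof}
Put $\theta_\alpha=\hbar X_\alpha\partial/\partial X_\alpha$ and $S_\alpha=\theta_\alpha\log Z$. Conjugating $\theta_\alpha$ by $Z$ gives $\theta_\alpha+S_\alpha$, so the series in the statement is $F(\theta+S,\hbar)\cdot1$. The hypothesis says that $\theta_\alpha Z=X_\alpha G_\alpha(\theta,\hbar)Z$, that is,
\begin{equation}\label{riccati}
S_\alpha=X_\alpha\,G_\alpha(\theta+S,\hbar)\cdot1.
\end{equation}

Suppose that no $S_\alpha$ has a pole in $\hbar$ modulo $(X)^k$; this is true for $k=1$. The commuting operators $\theta_\alpha+S_\alpha$ then act on $K[[\hbar,X]]/(X)^k$ and raise the order with respect to the ideal $(\hbar,X)$. Any power series in them therefore acts on this ring. By (\ref{riccati}), no $S_\alpha$ has a pole modulo $(X)^{k+1}$.

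By induction $S_\alpha$ and $F(\theta+S,\hbar)\cdot1$ lie in $K[[\hbar,X]]$. So does $\hbar\log Z$, because it has no constant term and $K\supset\BQ$. Modulo $\hbar$ the operators $\theta_\alpha$ vanish. Hence (\ref{riccati}) gives $S|_{\hbar=0}=s(X)$, and the last assertion follows.
\end{proof}

We apply the lemma to $J$, over the ring
\[
K=\BQ\big[\lambda_a,\ (\lambda_a-\lambda_b)^{-1}\ (a\neq b)\big][[\beta_1,\beta_2,\dots]].
\]
Introduce variables $s_{ak}$ for $1\le k\le\ell$ and $a\le r_k$. Put
\begin{equation}\label{xi}
\xi_{ia}=\lambda_a+\sum_{k\ge i}s_{ak},
\end{equation}
so that $\xi_{\ell+1,a}=\lambda_a$. For $i\le\ell$ and $a\le r_i$, put
\begin{equation}\label{g}
g_{ia}=\frac{\prod_{b\le r_{i-1},\,b\ne a}\rho(\xi_{i-1,b}-\xi_{ia})}{\prod_{b\le r_{i+1},\,b\ne a}\rho(\xi_{ia}-\xi_{i+1,b})}\prod_{b\le r_i,\,b\ne a}\frac{\rho(\xi_{ia}-\xi_{ib})}{\rho(\xi_{ib}-\xi_{ia})}.
\end{equation}
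This is a unit of $K[[s]]$. The system
\begin{equation}\label{system}
s_{ak}=\phi(s_{ak})\prod_{i\le k,\ r_i\ge a}x_i\,g_{ia}
\end{equation}
has a unique solution in $K[[x]]$. From now on $s_{ak}$ and $\xi_{ia}$ refer to this solution.

\begin{prop}\label{bethe}
\begin{enumerate}
\item The series $JJ_-$ has no pole at $\hbar=0$.
\item Let $F$ be a power series over $B$ in $\lambda$, $\sigma$, $x$ and $\hbar$. Then
\[
J^{-1}\sum_DF\big|_{\sigma_{ia}=\lambda_a+\hbar d_{ia}}\,c_Dx^D
\]
has no pole at $\hbar=0$, and its value there is $F|_{\sigma=\xi,\,\hbar=0}$.
\item For $\sigma=\xi$, the series $\Theta_{i+1}+x_i\overline\Theta_{i-1}\Theta_i/\overline\Theta_i$ vanishes at $z=\xi_{i1},\dots,\xi_{ir_i}$.
\end{enumerate}
\end{prop}

\begin{proof}
A pattern is determined by the numbers $m_{ak}=d_{ka}-d_{k+1,a}$, which are arbitrary non-negative integers. We have $x^D=\prod X_{ak}^{m_{ak}}$ with $X_{ak}=\prod_{i\le k,\,r_i\ge a}x_i$. The factors of $c_D$ with $a=b$ multiply to $\prod1/(0)_{m_{ak}}$.

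Raising $m_{ak}$ by one raises $d_{ia}$ by one for all $i\le k$ with $r_i\ge a$. By (\ref{poch}) this multiplies $c_D$ by $1/\rho(\hbar m_{ak}+\hbar)$ and by a unit in $K[[\hbar m,\hbar]]$, which comes from the factors with two distinct indices. If we write $s$ for $\hbar m$ and then put $\hbar=0$, this unit becomes $\prod_ig_{ia}$. So Lemma \ref{limit} applies, and its equations are (\ref{system}). This proves (2). It also shows that $\log J$ has at most a simple pole in $\hbar$. The pole cancels in $\log J+\log J_-$, which proves (1).

By (\ref{system}) we have $\rho(s_{ai})=x_i\,g_{ia}\,\rho(s_{a,i-1})$, where the last factor is omitted if $a>r_{i-1}$. Since $s_{ai}=\xi_{ia}-\xi_{i+1,a}$, this reads
\[
\Theta_{i+1}(\xi_{ia})=x_i\,\overline\Theta_{i-1}(\xi_{ia})\prod_{b\le r_i,\,b\ne a}\frac{\rho(\xi_{ia}-\xi_{ib})}{\rho(\xi_{ib}-\xi_{ia})}.
\]
The series $\rho(z)/\rho(-z)$ has constant term $-1$, so the product on the right is the value of $-\Theta_i/\overline\Theta_i$ at $\xi_{ia}$. This proves (3).
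\end{proof}

\section{Quantum rings and Toda lattices}
\subsection{The presentation}
The series $\Theta_i$ is a unit times the polynomial $U_i=\prod_a(u(z)-u(\sigma_{ia}))$. Weierstrass division by $U_i$ defines elements $f_{ij}\in S$ such that
\[
\Theta_{i+1}+x_i\,\overline\Theta_{i-1}\Theta_i/\overline\Theta_i\equiv\sum_{j=0}^{r_i-1}f_{ij}\,u(z)^j\pmod{U_i}.
\]

\begin{thm}\label{pres}
We have $QR(\Fl)=S/(f_{ij})$, where $1\le i\le\ell$ and $0\le j<r_i$. This is a free $\Lambda$-module of rank $\dim H^*(\Fl,\BQ)$, on which the pairing $\tr(FG)$ is perfect.
\end{thm}

\begin{proof}
The trace takes values in $\Lambda$ by Lemma \ref{integral}. Put $\hbar=0$ in Proposition \ref{double}. By Proposition \ref{bethe} (1) and (2),
\[
\tr(F)=\sum_w\frac{(J^wJ^w_-)|_{\hbar=0}}{e^w}\;F|_{\sigma=\xi^w}.
\]
For fixed $i$ the differences $u(\xi^w_{ia})-u(\xi^w_{ib})$, $a\ne b$, are units of $K[[x]]$. So Proposition \ref{bethe} (3) shows that every $f_{ij}$ vanishes at $\sigma=\xi^w$. Hence the ideal $I=(f_{ij})$ lies in the kernel of the pairing.

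Modulo $\lambda$ and $x$, the ideal $I$ says that $U_i$ divides $U_{i+1}$ for all $i$, where $U_{\ell+1}=u(z)^N$. Over $\BZ$, these are the usual relations of $H^*(\Fl,\BZ)$ among the Chern classes of the tautological bundles. Choose homogeneous integral polynomials in those Chern classes which form a basis of $H^*(\Fl,\BZ)$. Replacing each Chern root $\sigma_{ia}$ by $u(\sigma_{ia})$ gives elements $b_\nu\in S$. Then $S=\sum\Lambda b_\nu+I$ holds modulo $\lambda$ and $x$. It therefore holds exactly, by successive approximation.

Consider the matrix $\tr(b_\nu b_{\nu'})$ modulo $\lambda$ and $x$. Its entries are the non-equivariant integrals $\int_{\Fl}\phi(T_{\Fl})b_\nu b_{\nu'}$. They vanish if $\deg b_\nu+\deg b_{\nu'}>\dim\Fl$, and they are ordinary intersection numbers if equality holds. By Poincar\'e duality the determinant is $\pm1$. So the matrix $\tr(b_\nu b_{\nu'})$ is invertible over $\Lambda$. It follows that the $b_\nu$ form a basis of $S/I$, and that $I$ is the whole kernel of the pairing.
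\end{proof}

At $x=0$ these are the classical relations of the equivariant cobordism or cohomology ring. For $\BP^{N-1}$ there is the single relation $\prod_a\rho(\sigma-\lambda_a)=x$.

\subsection{Commuting Hamiltonians}
In the rest of the paper the flags are complete, so $\ell=N-1$ and $r_i=i$. For $d\in\BN^{N-1}$ define $\bar d\in\BZ^N$ by $\bar d_i=d_i-d_{i-1}$, where $d_0=d_N=0$. Let $\CD_R$ be the algebra of series
\[
A=\sum_dx^dA_d(p,\hbar),\qquad A_d\in R[[u(p_1),\dots,u(p_N),u(\hbar)]],
\]
with the commutation rule $p_ix^d=x^d(p_i+\hbar\bar d_i)$. It acts on series in $x$ whose coefficients are functions of $\lambda$ and $\hbar$: the element $p_i$ multiplies the coefficient of $x^d$ by $\lambda_i+\hbar\bar d_i$. The \emph{symbol} of $A$ is its value at $\hbar=0$.

\begin{thm}\label{toda}
Let $E\in R[[u(\lambda_1),\dots,u(\lambda_N)]]$ be symmetric.
\begin{enumerate}
\item There is a unique $H_E\in\CD_R$ such that $H_EJ=E(\lambda)J$. The map $E\mapsto H_E$ is a ring homomorphism, so the operators $H_E$ commute.
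\item The symbol of $H_E$ is the value of $E$ on the roots of the polynomial $P_N$ defined by (\ref{rec}).
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $A\neq0$, and choose $d$ with $A_d\neq0$ and $|d|=\sum d_i$ minimal. The coefficient of $x^d$ in $AJ$ is $A_d(\lambda,\hbar)\ne0$. This proves uniqueness. Given existence, uniqueness implies that $E\mapsto H_E$ is a homomorphism.

For existence, we allow the coefficients of an operator $A$ to involve the $u(\lambda_a)$ as well, and we put
\[
\langle A\rangle=\sum_{w\in\mathfrak S_N}\frac{J^w_-}{e^w}\;AJ^w.
\]
In the term indexed by $w$, the element $p_i$ acts by $\lambda_{w(i)}+\hbar\bar d_i$, and the $\lambda_a$ in the coefficients of $A$ are not permuted. Apply Proposition \ref{double} to each $A_d$, with $p_i=\sum_a\sigma_{ia}-\sum_a\sigma_{i-1,a}$. Together with Lemma \ref{integral} this gives
\begin{equation}\label{regular}
\langle A\rangle\in R[[u(\lambda),u(\hbar),x]].
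\end{equation}

Suppose we have found $H\in\CD_R$ such that
\[
G=(E(\lambda)-H)J=\sum_{|d|\ge k}G_d(\lambda,\hbar)\,x^d.
\]
For $k=0$ we can take $H=0$. Since $E$ is symmetric and $H$ does not involve $\lambda$, we have $(E(\lambda)-H)J^w=G^w$. Fix $d$ with $|d|=k$, and take
\[
A=\prod_{i<j}\rho(p_i-\hbar\bar d_i-\lambda_j)\cdot(E(\lambda)-H).
\]
The coefficient of $x^d$ in $\langle A\rangle$ is
\[
\sum_w\frac{G_d^w}{e^w}\prod_{i<j}\rho(\lambda_{w(i)}-\lambda_j).
\]
The product vanishes unless $w(i)\le i$ for all $i$, that is, unless $w$ is the identity. For the identity it equals $e$. So this coefficient is $G_d$, and (\ref{regular}) shows that $G_d\in R[[u(\lambda),u(\hbar)]]$. Adding $\sum_{|d|=k}x^dG_d(p,\hbar)$ to $H$ replaces $k$ by $k+1$. The limit of this process is $H_E$.

(2) Put
\begin{equation}\label{pi}
\delta_i=\sum_{a\le i\le k}s_{ak},\qquad \pi_i=\lambda_i+\delta_i-\delta_{i-1}=\sum_a\xi_{ia}-\sum_a\xi_{i-1,a},
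\end{equation}
with $\delta_0=\delta_N=0$. Let $h_E$ be the symbol of $H_E$. Divide $H_EJ=E(\lambda)J$ by $J$ and apply Proposition \ref{bethe} (2). We get
\begin{equation}\label{HJ}
h_E(x,\pi)=E(\lambda).
\end{equation}

Let $\widetilde P_i=\prod_a(z-\xi_{ia})$, and form $\Phi_i$ and $\overline\Phi_i$ from its roots. For $\sigma=\xi$ we have $\Theta_i=\widetilde P_i/\Phi_i$ and $\overline\Theta_i=(-1)^i\widetilde P_i/\overline\Phi_i$. The differences of the roots of $\widetilde P_i$ are units. So by Proposition \ref{bethe} (3), the polynomial
\[
\widetilde P_{i+1}-x_i\rem_{\widetilde P_i}\left(\widetilde P_{i-1}\frac{\Phi_{i+1}\overline\Phi_i}{\Phi_i\overline\Phi_{i-1}}\right)
\]
is divisible by $\widetilde P_i$. Its two leading coefficients are those of $\widetilde P_{i+1}$, so the quotient is $z-\pi_{i+1}$. Thus the $\widetilde P_i$ solve (\ref{rec}) with $p=\pi$, and
\[
P_N|_{p=\pi}=\widetilde P_N=\prod_a(z-\lambda_a).
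\]

By (\ref{HJ}), the two series in assertion (2) agree after the substitution $p=\pi$. This substitution is injective, because $\pi\equiv\lambda$ modulo $x$.
\end{proof}

\subsection{Locality of the potential}
Take $R=B$, and let $e_k$ be the elementary symmetric functions. We have $H_{e_1}=e_1(p)$, since $\sum_i\bar d_i=0$. Define $V\in\CD_B$ by $H_{e_2}=e_2(p)+V$. Equivalently,
\begin{equation}\label{quadratic}
\Big(\sum_ip_i^2-2V\Big)J=\Big(\sum_i\lambda_i^2\Big)J.
\end{equation}
By Theorem \ref{toda}, the symbol of $V$ is the potential $v$ of the introduction.

\begin{prop}\label{local}
For every composition $\mathbf d=(d_1,\dots,d_l)$ there is a series $V_{\mathbf d}\in B[[p_1,\dots,p_{l+1},\hbar]]$ such that, for all $N$,
\[
V=\sum_{\mathbf d}\sum_{j=0}^{N-1-l}x_{j+1}^{d_1}\cdots x_{j+l}^{d_l}\,V_{\mathbf d}(p_{j+1},\dots,p_{j+l+1},\hbar).
\]
The series $V_{\mathbf d}$ is invariant under a simultaneous translation of the $p_i$.
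\end{prop}

\begin{proof}
We claim that $J|_{x_k=0}$ is the product of the series $J$ for $\lambda_1,\dots,\lambda_k$ and the series $J$ for $\lambda_{k+1},\dots,\lambda_N$. If $d_k=0$, then $d_{ia}=0$ for $a\le k\le i$, and the pattern splits into two patterns. In (\ref{J}), the factors with $a,b\le k$ give the coefficient of the first pattern. Those with $a,b>k$ give the coefficient of the second. For $b\le k<a$, the numerator and the denominator with the same $i$ cancel. For $a\le k<b$, the numerator with index $i$ cancels the denominator with index $i-1$, and the denominator with index $N-1$ equals $1$. This proves the claim.

By (\ref{quadratic}) and uniqueness, $V|_{x_k=0}$ is the sum of the operators $V$ of the two smaller systems. Applying this at every $k$ with $d_k=0$ shows that the coefficient of $x^d$ vanishes unless the support of $d$ is an interval. It also shows that in this case the coefficient has the stated form.

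Finally, $J$ and $\sum_i\big((\lambda_i+\hbar\bar d_i)^2-\lambda_i^2\big)$ are invariant under a simultaneous translation of the $\lambda_i$. So a translate of $V$ also satisfies (\ref{quadratic}), and it equals $V$ by uniqueness.
\end{proof}

We write $v_{\mathbf d}$ for the value of $V_{\mathbf d}$ at $\hbar=0$.

\section{Generalized Kummer varieties}
\subsection{Reduction to the plane}
Let
\[
Z(q;t_1,t_2)=\sum_Yq^{|Y|}\prod_{\square\in Y}\frac1{\rho\big((\mathsf a+1)t_1-\mathsf lt_2\big)\,\rho\big(-\mathsf at_1+(\mathsf l+1)t_2\big)}.
\]
The sum is over partitions, and $\mathsf a,\mathsf l$ are the arm and leg lengths of a box. This is the series of equivariant integrals of $\phi(T)$ over the Hilbert schemes of points of $\BC^2$, where the tangent weights of $\BC^2$ are $t_1,t_2$ \cite[Chapter 5]{Na}. The next proposition is a variant of the formula of \cite{NW}.

\begin{prop}\label{plane}
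The coefficient of each monomial in $q$ and the $\beta_k$ in $t_1t_2\log Z$ is a polynomial in $t_1,t_2$, and
\[
t_1t_2\log Z\,\big|_{t_1=t_2=0}=\sum_{n\ge1}\frac{\phi(K_{n-1})}{n^4}\,q^n.
\]
\end{prop}

\begin{proof}
Let $L$ be a line bundle on a smooth projective surface $X$. Put $L_n=c_1(L^{[n]})-c_1(\CO^{[n]})$; this is the class on $X^{[n]}$ induced by $L$ through the symmetric product. By \cite[Theorem 4.2]{EGL}, applied to $L-\CO$, there are series $A_1,\dots,A_4$ in $q$, independent of $(X,L)$, such that
\begin{equation}\label{egl}
\log\sum_nq^n\int_{X^{[n]}}\phi(T)\exp(L_n)=A_1L^2+A_2\,L\cdot K_X+A_3K_X^2+A_4\,c_2(X).
\end{equation}

First let $X$ be an abelian surface $A$, and let $L$ be ample. Translation defines an \'etale covering $A\times K_{n-1}\to A^{[n]}$ of degree $n^4$ \cite{Be}. Since $H^1(K_{n-1},\BQ)=0$, the class $L_n$ pulls back to $nL+L_n|_{K_{n-1}}$. Hence
\[
\int_{A^{[n]}}\phi(T)\,\frac{L_n^2}2=\frac1{n^4}\cdot\frac{n^2L^2}2\,\phi(K_{n-1}).
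\]
The terms of (\ref{egl}) which are quadratic in $L$ now give
\[
2A_1=\sum_{n\ge1}\phi(K_{n-1})\,q^n/n^2.
\]

Next let $X=\BP^1\times\BP^1$ and $L=\CO(k,l)$. By localization, the equivariant version of the left side of (\ref{egl}) equals
\[
\begin{split}
&\log Z\big(q\exp(kt_1+lt_2);t_1,t_2\big)+\log Z\big(q\exp(kt_1);t_1,-t_2\big)\\
&\qquad+\log Z\big(q\exp(lt_2);-t_1,t_2\big)+\log Z(q;-t_1,-t_2).
\end{split}
\]
The coefficient of $kl$ is $t_1t_2(q\partial_q)^2\log Z(q;t_1,t_2)$. It has polynomial coefficients because the $X^{[n]}$ are compact. Since $L^2=2kl$, its value at $t_1=t_2=0$ is $2A_1$.
\end{proof}

We now put $(t_1,t_2)=(\hbar,\epsilon)$ and work over $K_\epsilon=\BQ[\epsilon^{\pm1}][[\beta_1,\beta_2,\dots]]$. Fix $n\ge1$. For variables $s_1,\dots,s_n$ put
\[
\eta_r=r\epsilon+\sum_{k=r}^ns_k\qquad(r\ge1),
\]
and for $1\le r\le n$ put
\begin{equation}\label{gamma}
\gamma_r=\frac{\prod_{j\le n,\,j\ne r-1}\rho(\eta_j-\eta_r+\epsilon)}{\prod_{j\le n+1,\,j\ne r+1}\rho(\eta_r-\eta_j+\epsilon)}\cdot\frac{\prod_{j\le n,\,j\ne r}\rho(\eta_r-\eta_j)}{\prod_{j\le n+1,\,j\ne r}\rho(\eta_j-\eta_r)}.
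\end{equation}

\begin{lem}\label{hilb}
Let $s_1,\dots,s_n\in K_\epsilon[[q]]$ be the solution of
\begin{equation}\label{hilbsystem}
s_k=q^k\phi(s_k)\,\gamma_1\cdots\gamma_k.
\end{equation}
Then
\[
\hbar\,q\partial_q\log Z(q;\hbar,\epsilon)\,\big|_{\hbar=0}\equiv\sum_{k=1}^nks_k\pmod{q^{n+1}}.
\]
\end{lem}

\begin{proof}
We may restrict the sum defining $Z$ to partitions with rows $y_1\ge\dots\ge y_n\ge y_{n+1}=0$. The boxes of row $i$ with leg length $j-i$ have the arm lengths $\mathsf a$ with $y_i-y_j\le\mathsf a<y_i-y_{j+1}$. So the coefficient attached to $Y$ is
\[
\prod_{1\le i\le j\le n}\frac{((i-j)\epsilon)_{y_i-y_j}}{((i-j)\epsilon)_{y_i-y_{j+1}}}\cdot\frac{((j+1-i)\epsilon)_{y_{j+1}-y_i}}{((j+1-i)\epsilon)_{y_j-y_i}}.
\]
After renaming indices this becomes
\[
\frac{\prod_{r\le n+1}\prod_{j\le n}((r-j)\epsilon)_{y_r-y_j}}{\prod_{r\le n}\prod_{j\le n+1}((r-j+1)\epsilon)_{y_r-y_j}}.
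\]

Put $m_k=y_k-y_{k+1}$, so that $|Y|=\sum km_k$. The factors whose argument is $0$ multiply to $\prod_k1/(0)_{m_k}$. As in Proposition \ref{bethe}, write $s$ for $\hbar m$ and then put $\hbar=0$. By (\ref{poch}), raising $y_r$ by one then multiplies the product of the other factors by $\gamma_r$. Raising $m_k$ by one raises each of $y_1,\dots,y_k$ by one. So Lemma \ref{limit} applies with $X_k=q^k$ and $G_k(s,0)=\phi(s_k)\gamma_1\cdots\gamma_k$. Take $F=\sum ks_k$.
\end{proof}

\subsection{The infinite lattice}
Let $\CP$ be the ring of formal series over $K_\epsilon$ in variables $x_i$, $i\in\BZ$, which have finitely many monomials of each degree. Let $\tau$ be its automorphism $x_i\mapsto x_{i+1}$. The substitution $x_i=q$ for all $i$ is a homomorphism $\CP\to K_\epsilon[[q]]$, which we write as $F\mapsto F(q)$.

Put $\lambda_a=-a\epsilon$ for all $a\in\BZ$. Consider the system
\begin{equation}\label{infinite}
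s_{ak}=\phi(s_{ak})\prod_{i=a}^kx_i\,g_{ia}\qquad(a,k\in\BZ,\ a\le k).
\end{equation}
Here $\xi_{ia}$ and $g_{ia}$ are given by (\ref{xi}) and (\ref{g}), with $r_i=i$ and with no lower bound on $b$. We group the four factors of (\ref{g}) with a given $b<a$. Since $s_{bk}$ has order at least $k-b+1$ in $x$, the elements $\xi_{i-1,b}$, $\xi_{ib}$, $\xi_{i+1,b}$ agree with $\lambda_b$ in orders below $i-b$. So the group equals $1$ in those orders, and the product converges.

Iteration shows that (\ref{infinite}) has a unique solution in $\CP$. Uniqueness has two consequences.
\begin{enumerate}
\item[(a)] We have $\tau s_{ak}=s_{a+1,k+1}$, because (\ref{g}) involves only differences of the $\lambda_a$.
\item[(b)] Put $x_i=0$ for $i\notin[1,N-1]$. Then $s_{ak}=0$ unless $1\le a\le k\le N-1$, and the groups with $b\le0$ become $1$. So the remaining $s_{ak}$ are the solution of (\ref{system}), specialized at $\lambda_a=-a\epsilon$.
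\end{enumerate}
Define $\delta_i,\pi_i\in\CP$ for all $i\in\BZ$ by $\delta_i=\sum_{a\le i\le k}s_{ak}$ and $\pi_i=\lambda_i+\delta_i-\delta_{i-1}$.

\begin{prop}\label{bulk}
For every $i\in\BZ$,
\[
\delta_i(q)=\hbar\,q\partial_q\log Z(q;\hbar,\epsilon)\,\big|_{\hbar=0}.
\]
\end{prop}

\begin{proof}
By (a), the series $s_{ak}(q)$ depends only on $k-a+1$; call it $s_{k-a+1}$. Then $\delta_i(q)=\sum_kks_k$. We work modulo $q^{n+1}$, where $s_k=0$ for $k>n$. With $\eta$ as in Section 4.1,
\[
\xi_{ia}(q)=\eta_{i-a+1}-(i+1)\epsilon .
\]
Let $r=i-a+1\le n$. The groups with $b<i-n$ in $g_{ia}(q)$ equal $1$. The other factors give
\[
g_{ia}(q)=\frac{\prod_{j\le n,\,j\ne r-1}\rho(\eta_j-\eta_r+\epsilon)}{\prod_{j\le n+2,\,j\ne r+1}\rho(\eta_r-\eta_j+\epsilon)}\prod_{j\le n+1,\,j\ne r}\frac{\rho(\eta_r-\eta_j)}{\rho(\eta_j-\eta_r)}.
\]
Since $\eta_{n+2}=\eta_{n+1}+\epsilon$, the factor $\rho(\eta_r-\eta_{n+2}+\epsilon)$ cancels $\rho(\eta_r-\eta_{n+1})$. What remains is (\ref{gamma}), so $g_{ia}(q)=\gamma_r$.

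Thus $s_1,\dots,s_n$ satisfy (\ref{hilbsystem}) modulo $q^{n+1}$. Since $n$ is arbitrary, Lemma \ref{hilb} gives the result.
\end{proof}

\subsection{The potential per particle}
\begin{thm}\label{main}
For every $n\ge1$,
\[
\phi(K_{n-1})=n^3\sum_{|\mathbf d|=n}v_{\mathbf d}(0,\dots,0),
\]
where the sum is over the $2^{n-1}$ compositions of $n$.
\end{thm}

\begin{proof}
For a lattice of $N$ particles, equation (\ref{HJ}) with $E=\sum\lambda_i^2$ says that $2v(x,\pi)=\sum_i(\pi_i^2-\lambda_i^2)$. Put $\lambda_a=-a\epsilon$, use (\ref{pi}) and sum by parts. This gives
\begin{equation}\label{energy}
v(x,\pi)=\epsilon\sum_{i=1}^{N-1}\delta_i+\frac12\sum_{i=1}^N(\delta_i-\delta_{i-1})^2.
\end{equation}

In the infinite lattice, consider the element
\[
F=\sum_{\mathbf d=(d_1,\dots,d_l)}x_1^{d_1}\cdots x_l^{d_l}\,v_{\mathbf d}(\pi_1,\dots,\pi_{l+1})-\epsilon\,\delta_1-\frac12(\delta_1-\delta_0)^2
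\]
of $\CP$. It has no constant term, so each monomial occurs in only finitely many of the series $\tau^jF$. Hence $\sum_{j\in\BZ}\tau^jF$ is defined coefficientwise.

By (a) we have $\tau\delta_i=\delta_{i+1}$ and $\tau\pi_i=\pi_{i+1}+\epsilon$. By Proposition \ref{local} the shift by $\epsilon$ does not affect $v_{\mathbf d}$. So (b) and (\ref{energy}) show that $\sum_j\tau^jF$ vanishes when we put $x_i=0$ for $i\notin[1,N-1]$. This sum is $\tau$-invariant and $N$ is arbitrary, so it is zero. In other words, the coefficients of $F$ add up to zero over each $\tau$-orbit of monomials. Therefore $F(q)=0$.

The series $\delta_i(q)$ is independent of $i$, so $\pi_i(q)=-i\epsilon$. By Proposition \ref{bulk}, the equation $F(q)=0$ becomes
\[
\sum_{\mathbf d}q^{|\mathbf d|}\,v_{\mathbf d}(-\epsilon,-2\epsilon,\dots)=\hbar\epsilon\,q\partial_q\log Z(q;\hbar,\epsilon)\,\big|_{\hbar=0}.
\]
Now put $\epsilon=0$. By Proposition \ref{plane} the right side becomes $\sum_n\phi(K_{n-1})q^n/n^3$.
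\end{proof}

\begin{rmk}\label{examples}
Write $\phi(z)\phi(-z)=f(-z^2)$ with $f(y)=1+f_1y+f_2y^2+\cdots$, and put all $p_i=0$. For two particles, (\ref{rec}) gives $v=xf(v)$. Thus $v_{(2)}=f_1$ and $v_{(3)}=f_1^2+f_2$. If $\phi$ is specialized to an even series, the next steps of the recurrence give
\[
v_{(1,1)}=2f_1,\qquad v_{(2,1)}=v_{(1,2)}=8f_2,\qquad v_{(1,1,1)}=3f_1^2+3f_2.
\]
So $\phi(K_1)=24f_1$ and $\phi(K_2)=108f_1^2+540f_2$. These are the known values $c_2=24$ for a K3 surface, and $c_4=108$, $c_2^2=756$ for $K_2$. The factor $n^3$ in Theorem \ref{main} is the one visible in the tables of \cite{NW}.

The individual terms need not be positive. For $\phi=\sqrt{1-z^2}$, whose genus on $K_{n-1}$ is the Euler number, one finds
\[
1+\sum_{k\ge1}v_{(k,1)}x^k=\sqrt{\frac{1+3x}{1-x}}=1+2x+2x^3-2x^4+\cdots .
\]
\end{rmk}

\begin{cor}
Put $p_i=0$ and $x_i=q$ in (\ref{rec}), and let $C_N$ be the coefficient of $z^{N-2}$ in $P_N$.
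\begin{enumerate}
\item For every $N\ge1$,
\[
C_{N+1}-C_N\equiv\sum_{n\ge1}\frac{\phi(K_{n-1})}{n^3}\,q^n\pmod{q^{N+1}}.
\]
\item Every series in $q+q^2\BQ[[q]]$ is the limit of $C_{N+1}-C_N$ for exactly one even series $\phi\in1+z^2\BQ[[z^2]]$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem \ref{toda} and Proposition \ref{local}, $C_{N+1}-C_N$ is the sum of $q^{|\mathbf d|}v_{\mathbf d}(0,\dots,0)$ over the compositions of length at most $N$. So (1) follows from Theorem \ref{main}.

For even $\phi$ and $m\ge1$, the genus $\phi(K_m)$ is the sum of $(2m)!\,\beta_{2m}\int_{K_m}\mathrm{ch}_{2m}$ and a polynomial in $\beta_2,\dots,\beta_{2m-2}$. By \cite{OSV},
\[
\int_{K_m}\mathrm{ch}_{2m}=(-1)^m\frac{(2m+2)!}{m!^4}\ne0.
\]
Hence any prescribed values of $\phi(K_1),\phi(K_2),\dots$ determine $\beta_2,\beta_4,\dots$ successively and uniquely. This proves (2).
\end{proof}

\end{document}
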